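\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, mathrsfs}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\K}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\uM}{\underline{\M}}
\newcommand{\uN}{\underline{\N}}
\newcommand{\uV}{\underline{\V}}
\newcommand{\uW}{\underline{\W}}
\newcommand{\SMCCAT}{\textnormal{SMCCAT}}
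\newcommand{\eSMCCAT}[1]{#1\textnormal{-SMCCAT}}
\newcommand{\TOTAL}{{\textstyle\int}\eSMCCAT{(-)}}
\newcommand{\TWOCAT}{\textnormal{2CAT}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Enr}{\mathsf{Enr}}
\newcommand{\ap}{\mathbin{\triangleright}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{\large\textbf{Autoenrichment by transport of linear equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright proved that the passage from a symmetric monoidal closed category $\V$ to its autoenrichment $\uV$ is a 2-functor into an op-2-fibred 2-category of symmetric monoidal closed categories enriched over varying bases. We give a short, elementary proof. The structure of $\uV$ is defined by three equations in which each variable occurs once on either side, and every lax symmetric monoidal functor $G$ preserves equations of this kind. The images of the three equations say that $G$ is an enriched symmetric monoidal functor. The same principle supplies change of base and strict 2-functoriality. We also derive the two consequences of the theorem, concerning a fixed base and enriched monoidal adjunctions.
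\end{abstract}

\section{Introduction}

A homomorphism of commutative rings $R\to S$ lets us regard $S$-modules as $R$-modules, and the $S$-linear maps between two modules then form an $R$-submodule of the $R$-linear maps. These inclusions respect composition and tensor products of maps, and they are compatible with a further change of rings. The general pattern goes back to Eilenberg and Kelly \cite{EK}. A symmetric monoidal closed category $\V$ has an \textit{autoenrichment} $\uV$, whose hom-objects are the internal homs, and a lax symmetric monoidal functor $G:\V\to\W$ between two such categories induces a $\W$-functor
$$\grave G:G_*\uV\longrightarrow\uW\;,$$
where $G_*$ denotes change of base.

Lucyshyn-Wright \cite{LW} determined the full functoriality of this construction, tensor products included. The symmetric monoidal closed $\V$-categories, for all bases $\V$, form a 2-category $\TOTAL$ that is op-2-fibred over the 2-category $\SMCCAT$ of bases. His main theorem \cite[9.4]{LW} states that there is a 2-functor
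$$\SMCCAT\longrightarrow\TOTAL\;,\qquad \V\mapsto(\V,\uV),\quad G\mapsto(G,\grave G)\;.$$
From it he obtains, for each $\V$, a 2-functor between lax slices
$$\Enr_\V:\SMCCAT\sslash\V\longrightarrow\eSMCCAT{\V}\sslash\uV$$
\cite[10.4]{LW}, and he deduces that Kelly's enrichment of a monoidal adjunction \cite{KeAdj} is an adjunction of symmetric monoidal closed $\V$-categories \cite[11.2]{LW}. We prove these three results, with the same hypotheses and the same strict conclusions, as Theorems \ref{thm:main}, \ref{thm:slice} and \ref{thm:adj}.

The original proof constructs change of base from the functoriality of pseudomonoids in monoidal 2-categories, building on Cruttwell \cite{Cr}. It then develops enriched normalizations and superposed $\V$-categories to reach a Fundamental Lemma, which is used to control the monoidal structure of $\grave G$. A separate diagram chase shows that this structure is $\W$-natural, and a lemma on split op-2-fibrations produces $\Enr_\V$.

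Our proof uses none of these steps. Write $f\ap x$ for evaluation, $\pr{x,y}$ for the universal pairing into a tensor product, and $[u]$ for the name of a morphism $u$. The structure of $\uV$ is defined by
$$[u]\ap x=u(x),\qquad (g\circ f)\ap x=g\ap(f\ap x),\qquad (f\otimes g)\ap\pr{x,y}=\pr{f\ap x,\,g\ap y}\;.$$
These equations are \textit{linear}: each variable occurs exactly once on each side. Symmetric monoidal functors preserve linear equations. When $G$ is applied, the first equation gives the unit and coherence axioms for $\grave G$, the second says that $\grave G$ preserves composition, and the third says that its monoidal structure is $\W$-natural. The axioms for a symmetric monoidal closed $\V$-category are also linear, so change of base needs no further theory.

The tools are old. Linear terms are the usual language of multicategories; see Lambek \cite{La}, and Jay \cite{Jay} for a calculus of variables in monoidal categories. Our Transport Lemma is the familiar fact that monoidal functors induce maps of multicategories \cite{Le}. The closest precedents for our argument are the treatments of self-enrichment for closed multicategories by Manzyuk \cite{Ma} and by Johnson and Yau \cite[Ch.~7--9]{JYMackey}, and the steps that do not involve the tensor product of $\uV$ are essentially theirs. Our contribution is to treat the enriched tensor product, its coherence and its closedness as further linear data, so that one lemma governs the whole theorem.

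There are other approaches to parts of the subject. Johnson and Yau treat change of base for symmetric monoidal $\V$-categories in \cite[Ch.~III.2]{JYBi}. Kong, Yuan, Zhang and Zheng \cite{KYZZ} construct enriched monoidal categories over varying bases from module categories. Recently Haugseng \cite{Ha} has defined self-enrichment by pullback in a new model of enriched $\infty$-operads, where its functoriality is immediate, and has used it to classify closed symmetric monoidal enriched $\infty$-categories. He takes the 2-functoriality of change of base in that model as an assumption and leaves open the comparison with the usual definitions. We work with the classical definitions throughout, so no comparison is needed.

Beyond coherence for symmetric monoidal categories, the only result we quote is Buckley's Grothendieck construction \cite{Bu}, which defines the codomain of the main theorem. We follow the notation of \cite{LW} but use none of its results.

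\section{Linear equations and their transport}

\begin{Par}
Monoidal functors are lax, with structure morphisms $e^G:I\to GI$ and $m^G:GX\otimes GY\to G(X\otimes Y)$. The 2-category $\SMCCAT$ consists of symmetric monoidal closed categories, symmetric monoidal functors and monoidal transformations. A dot denotes composition of morphisms in a base category, and also vertical composition of 2-cells. We keep the size conventions of \cite[3.2]{LW}; no limits or colimits are needed.
\end{Par}

\begin{Par}\label{par:terms}
Let $\V$ be a symmetric monoidal category. An \textit{operation} $\varphi:(X_1,\dots,X_n)\to Y$ is a morphism $X_1\otimes\dots\otimes X_n\to Y$, with the domain bracketed to the left. If $n=0$ the domain is $I$, and we call $\varphi$ a \textit{constant}. Operations can be substituted into one another and their inputs can be permuted. By the coherence theorem they form a symmetric multicategory.

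A variable of type $X\in\V$ is a \textit{term} of type $X$. If $t_1,\dots,t_n$ are terms of types $X_1,\dots,X_n$, no two of which share a variable, then $\varphi(t_1,\dots,t_n)$ is a term of type $Y$. Once its variables are ordered, a term denotes an operation, obtained by substitution and permutation. A \textit{linear equation} is an equation between two terms of the same type with the same variables. It \textit{holds} if the two terms denote the same operation. By the multicategory laws this does not depend on the order chosen, and equations that hold remain true under substitution of terms for variables and under insertion into larger terms.
\end{Par}

\begin{Par}\label{par:pairing}
Write $\pr{x,y}$ for the identity of $X\otimes Y$ regarded as a binary operation, and $\pr{\,}$ for the identity of $I$ regarded as a constant. For morphisms $u,v$ and the constraints $a,\ell,r,s$ of $\V$ we have
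\begin{equation}\label{eq:pairing}
\begin{gathered}
(u\otimes v)\pr{x,y}=\pr{ux,vy},\qquad a\pr{\pr{x,y},z}=\pr{x,\pr{y,z}},\\
\ell\pr{\pr{\,},x}=x=r\pr{x,\pr{\,}},\qquad s\pr{x,y}=\pr{y,x}\;.
\end{gathered}
\end{equation}
Substituting $\pr{x,y}$ for a variable of type $X\otimes Y$, or $\pr{\,}$ for a variable of type $I$, merely composes an operation with a coherence isomorphism. Such a substitution is therefore a bijection on operations.
\end{Par}

\begin{Def}
Let $G:\V\to\W$ be a symmetric monoidal functor. Define $m^G_n:GX_1\otimes\dots\otimes GX_n\to G(X_1\otimes\dots\otimes X_n)$ by $m^G_0=e^G$, $m^G_1=1$, and $m^G_{n+1}=m^G\cdot(m^G_n\otimes 1)$ for $n\geq1$. The \textit{transport} of $\varphi:(X_1,\dots,X_n)\to Y$ along $G$ is
$$G_*\varphi:=G\varphi\cdot m^G_n\;:\;(GX_1,\dots,GX_n)\longrightarrow GY\;.$$
Thus $G_*u=Gu$ for a unary operation $u$, and the pairing is transported to $m^G\pr{x,y}$.
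\end{Def}

\begin{Lem}[Transport Lemma]\label{lem:transport}\leavevmode
\begin{enumerate}
\item A linear equation that holds in $\V$ becomes one that holds in $\W$ when every type $X$ is replaced by $GX$ and every operation $\varphi$ by $G_*\varphi$.
\item $(HG)_*\varphi=H_*G_*\varphi$ and $1_*\varphi=\varphi$.
\item For a monoidal transformation $\alpha:G\Rightarrow H$,
$$\alpha\bigl((G_*\varphi)(x_1,\dots,x_n)\bigr)=(H_*\varphi)(\alpha x_1,\dots,\alpha x_n)\;.$$
\end{enumerate}
\end{Lem}
\begin{proof}
For 1, it is enough that $G_*$ preserve identities, substitution and permutation. It clearly preserves identities. The associativity and unit axioms for $G$ give, up to rebracketing,
$$m^G_n\cdot(m^G_{k_1}\otimes\dots\otimes m^G_{k_n})=m^G_{k_1+\dots+k_n}\;.$$
Together with the naturality of $m^G_n$, this shows that $G_*$ preserves substitution. It also shows that $m^G_n$ factors through $m^G$ applied to any two adjacent inputs. By the symmetry axiom for $G$, then, $G_*$ preserves adjacent transpositions, and hence all permutations.

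Induction on $n$ gives $m^{HG}_n=Hm^G_n\cdot m^H_n$, from which 2 follows. It also gives $\alpha\cdot m^G_n=m^H_n\cdot(\alpha\otimes\dots\otimes\alpha)$, and 3 follows from this and the naturality of $\alpha$ at $\varphi$.
\end{proof}

\section{Enriched monoidal structure and change of base}

We first write out the usual definitions as linear equations. Since the homs of $\M\otimes\M$ are tensor products of homs of $\M$, a $\V$-functor $\M\otimes\M\to\M$ acts by binary operations. The components of a $\V$-natural transformation are constants. Below, $f,g,h,f',g'$ are variables whose types are hom-objects, and each equation is required for all objects for which it makes sense.

\begin{Par}\label{par:objects}
A \textit{symmetric monoidal $\V$-category} $\M$ has objects, hom-objects $\M(A,B)\in\V$, a unit object and a tensor product of objects. It carries binary operations $g\circ f$ and $f\otimes g$, and constants $1,a,\ell,r,s$, subject to
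\begin{equation}\label{eq:smc}
\begin{gathered}
1\circ f=f=f\circ1,\qquad (h\circ g)\circ f=h\circ(g\circ f),\\
(g\otimes g')\circ(f\otimes f')=(g\circ f)\otimes(g'\circ f'),\\
a\circ((f\otimes g)\otimes h)=(f\otimes(g\otimes h))\circ a,\\
\ell\circ(1\otimes f)=f\circ\ell,\qquad r\circ(f\otimes1)=f\circ r,\qquad s\circ(f\otimes g)=(g\otimes f)\circ s\;.
\end{gathered}
\end{equation}
The remaining axioms have no variables. They are $1\otimes1=1$, $s\circ s=1$, the pentagon, triangle and hexagon, and equations exhibiting constants inverse to $a,\ell,r$. The constants of type $\M(A,B)$ are the morphisms $A\to B$ of the underlying symmetric monoidal category $\M_0$.

We call $\M$ \textit{closed} if each $A\otimes(-)$ has a right $\V$-adjoint. This means that for each $A$ there exist a function $R$ on objects, unary operations $R$ on homs, and constants $\eta,\varepsilon$, satisfying the two triangle identities and
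\begin{equation}\label{eq:closed}
\begin{gathered}
R1=1,\qquad R(g\circ f)=Rg\circ Rf,\\
\eta\circ f=R(1_A\otimes f)\circ\eta,\qquad f\circ\varepsilon=\varepsilon\circ(1_A\otimes Rf)\;.
\end{gathered}
\end{equation}
\end{Par}

\begin{Par}\label{par:cells}
The symmetric monoidal closed $\V$-categories are the objects of a 2-category $\eSMCCAT{\V}$. A 1-cell $S:\M\to\N$ is a symmetric monoidal $\V$-functor. It consists of a function on objects, unary operations $S$ on homs, and \textit{structure constants} $e=e^S$ and $m=m^S$, such that
\begin{gather}
S1=1,\qquad S(g\circ f)=Sg\circ Sf,\qquad S(f\otimes g)\circ m=m\circ(Sf\otimes Sg),\label{eq:functor}\\[1ex]
\begin{gathered}
Sa\circ m\circ(m\otimes1)=m\circ(1\otimes m)\circ a,\qquad Ss\circ m=m\circ s,\\
S\ell\circ m\circ(e\otimes1)=\ell,\qquad Sr\circ m\circ(1\otimes e)=r\;.
\end{gathered}\label{eq:coherence}
\end{gather}
It is \textit{strict} if $e$ and $m$ are identities. A 2-cell $\tau:S\Rightarrow T$ is a family of constants $\tau_A$ with
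\begin{equation}\label{eq:twocell}
\tau\circ Sf=Tf\circ\tau,\qquad \tau\circ e^S=e^T,\qquad \tau\circ m^S=m^T\circ(\tau\otimes\tau)\;.
\end{equation}
Composites are also defined by linear equations. For 1-cells these are
$$(T\circ S)f=T(Sf),\qquad e^{T\circ S}=Te^S\circ e^T,\qquad m^{T\circ S}=Tm^S\circ m^T\;,$$
and for 2-cells they are
$$(\sigma\cdot\tau)_A=\sigma_A\circ\tau_A,\qquad(\tau\circ S)_A=\tau_{SA},\qquad(T\circ\tau)_A=T\tau_A\;.$$
\end{Par}

\begin{Thm}\label{thm:base}
There is a 2-functor $\eSMCCAT{(-)}:\SMCCAT\to\TWOCAT$, described as follows.
\begin{enumerate}
\item For $G:\V\to\W$, the 2-functor $G_*$ leaves objects of enriched categories unchanged, applies $G$ to their hom-objects, and transports all operations along $G$.
\item For $\alpha:G\Rightarrow H$, the component $\alpha_*\M:G_*\M\to H_*\M$ is the strict, identity-on-objects 1-cell that acts on homs by $\alpha$.
\end{enumerate}
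\end{Thm}
\begin{proof}
By \ref{lem:transport}(1), transport preserves every axiom in \ref{par:objects} and \ref{par:cells}, and every formula for a composite or an identity. So $G_*$ is a well-defined 2-functor. By \ref{lem:transport}(2), $(HG)_*=H_*G_*$ and $1_*=1$.

By \ref{lem:transport}(3), $\alpha$ commutes with every transported operation. For the operations of $\M$, this says that $\alpha_*\M$ is a strict 1-cell. For those of a 1-cell or 2-cell, it says that $\alpha_*$ is 2-natural. Finally, the equations
$$(1_G)_*=1,\qquad(\beta\cdot\alpha)_*=\beta_*\cdot\alpha_*,\qquad(\alpha F)_*=\alpha_*F_*,\qquad(L\alpha)_*=L_*\alpha_*$$
hold because, at each $\M$, their two sides are strict identity-on-objects 1-cells with the same action on homs.
\end{proof}

\begin{Par}\label{par:total}
Every 2-functor $\Phi:\K\to\TWOCAT$ has a Grothendieck construction, which is a split op-2-fibration $\int\Phi\to\K$ with fibres $\Phi(K)$. This is the dual of \cite[2.2.1, 2.2.2]{Bu}. For the 2-functor of \ref{thm:base}, the resulting 2-category $\TOTAL$ is the one considered in \cite[9.1]{LW}, and it has the following description.

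An object is a pair $(\V,\M)$ with $\M\in\eSMCCAT{\V}$. A 1-cell $(G,S):(\V,\M)\to(\W,\N)$ consists of $G:\V\to\W$ and $S:G_*\M\to\N$, and composition is given by
$$(H,T)(G,S)=(HG,\;T\circ H_*S)\;.$$
A 2-cell $(\alpha,\tau):(G,S)\Rightarrow(H,T)$ consists of $\alpha:G\Rightarrow H$ and $\tau:S\Rightarrow T\circ\alpha_*\M$. The three ways of composing 2-cells are listed below, with the component at $A$ of the second entry on the right.
\begin{equation}\label{eq:total}
\begin{aligned}
(\beta,\sigma)\cdot(\alpha,\tau)&=(\beta\cdot\alpha,\;(\sigma\circ\alpha_*\M)\cdot\tau),&\qquad&\sigma_A\circ\tau_A\,;\\
(\alpha,\tau)(F,Q)&=(\alpha F,\;\tau\circ G_*Q),&&\tau_{QA}\,;\\
(L,R)(\alpha,\tau)&=(L\alpha,\;R\circ L_*\tau),&&R(L_*\tau_A)\,.
\end{aligned}
\end{equation}
\end{Par}

\section{The autoenrichment in three equations}

\begin{Par}\label{par:eval}
Let $\V$ be symmetric monoidal closed, with evaluation morphisms $\Ev:X\otimes\uV(X,Y)\to Y$, and put $f\ap x:=\Ev(x,f)$. Closedness says that for each term $t$ of type $Y$ in variables $x,z_1,\dots,z_n$, with $x$ of type $X$, there is a unique operation $p$ with values in $\uV(X,Y)$ such that $p(z_1,\dots,z_n)\ap x=t$. We may therefore define or compare operations into $\uV(X,Y)$ by evaluating them at a new variable. By \ref{par:pairing}, we may equally evaluate at an iterated pairing of new variables and $\pr{\,}$.
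\end{Par}

\begin{Def}\label{def:auto}
The \textit{autoenrichment} $\uV$ has the objects, unit object and tensor product of objects of $\V$, and it has homs $\uV(X,Y)$. The \textit{name} $[u]$ of a morphism $u$ of $\V$, and the operations $\circ$ and $\otimes$, are defined by
\begin{align}
[u]\ap x&=ux,\tag{E1}\label{E1}\\
(g\circ f)\ap x&=g\ap(f\ap x),\tag{E2}\label{E2}\\
(f\otimes g)\ap\pr{x,y}&=\pr{f\ap x,\;g\ap y}.\tag{E3}\label{E3}
\end{align}
The identities and constraints of $\uV$ are the names of those of $\V$.
\end{Def}

This is the classical structure of \cite{EK}, recalled in \cite[4.1]{LW}. For completeness we verify its axioms.

\begin{Prop}\label{prop:auto}
$\uV$ is a symmetric monoidal closed $\V$-category, and $u\mapsto[u]$ is a strict symmetric monoidal isomorphism $\V\to\uV_0$.
\end{Prop}
\begin{proof}
Naming is bijective by \ref{par:eval}. Evaluating at $x$ and at $\pr{x,y}$, respectively, gives
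\begin{equation}\label{eq:names}
[v]\circ[u]=[v\cdot u],\qquad[u]\otimes[v]=[u\otimes v]\;.
\end{equation}
Hence the axioms without variables are names of equations true in $\V$. For each axiom in \eqref{eq:smc}, the rules \eqref{E1}--\eqref{E3} and \eqref{eq:pairing} reduce both sides, evaluated at the argument shown, to the same term:
$$\begin{array}{l|l|l}
\text{axiom}&\text{argument}&\text{value}\\\hline
\text{units}&x&f\ap x\\
\text{associativity}&x&h\ap(g\ap(f\ap x))\\
\text{interchange}&\pr{x,y}&\pr{g\ap(f\ap x),\;g'\ap(f'\ap y)}\\
\text{naturality of }a&\pr{\pr{x,y},z}&\pr{f\ap x,\pr{g\ap y,\;h\ap z}}\\
\text{naturality of }\ell,\ r&\pr{\pr{\,},x},\ \pr{x,\pr{\,}}&f\ap x\\
\text{naturality of }s&\pr{x,y}&\pr{g\ap y,\;f\ap x}
\end{array}$$

For closedness, fix $X$ and put $RY=\uV(X,Y)$ and $(Rf)\ap g=f\circ g$. The unit and associativity laws make $R$ a $\V$-functor, and $R[u]=[\uV(X,u)]$. Let $\eta,\varepsilon$ be the names of the unit and counit of $X\otimes(-)\dashv\uV(X,-)$. They satisfy the triangle identities, and
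$$(\eta\ap y)\ap x=\pr{x,y},\qquad\varepsilon\ap\pr{x,g}=g\ap x\;.$$
In \eqref{eq:closed}, both sides of the equation for $\eta$ give $\pr{x,f\ap y}$ when evaluated at $y$ and then at $x$. Both sides of the equation for $\varepsilon$ give $f\ap(g\ap x)$ at $\pr{x,g}$.
\end{proof}

\section{The enriched functor determined by a monoidal functor}

\begin{Def}\label{def:grave}
Let $G:\V\to\W$ be a 1-cell of $\SMCCAT$. Define $\grave G:G_*\uV\to\uW$ to be $G$ on objects, to have structure constants $[e^G]$ and $[m^G]$, and to act on homs by
\begin{equation}\label{eq:grave}
(\grave Gf)\ap x=(G_*\Ev)(x,f)\;.
\end{equation}
Thus $\grave G$ acts on homs by the transpose of $G\Ev\cdot m^G$, as in \cite[8.1]{LW}.

For a morphism $u$ of $\V$, put $K^Gu:=G_*[u]$. By construction, the identities and constraints of $G_*\uV$ are the images under $K^G$ of those of $\V$. Transporting \eqref{eq:names} therefore shows that $K^G:\V\to(G_*\uV)_0$ is an identity-on-objects strict symmetric monoidal functor.
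\end{Def}

\begin{Prop}\label{prop:grave}
$\grave G$ is a 1-cell of $\eSMCCAT{\W}$, and for every morphism $u$ of $\V$,
\begin{equation}\label{eq:key}
\grave G(K^Gu)=[Gu]\;.
\end{equation}
\end{Prop}
\begin{proof}
Transport \eqref{E1}, \eqref{E2} and \eqref{E3} along $G$, and rewrite each occurrence of $G_*\Ev$ using \eqref{eq:grave}. With $\circ$ and $\otimes$ now denoting the operations of $G_*\uV$, the results are
\begin{align*}
\grave G(K^Gu)\ap x&=(Gu)x,\\
\grave G(g\circ f)\ap x&=\grave Gg\ap(\grave Gf\ap x),\\
\grave G(f\otimes g)\ap m^G\pr{x,y}&=m^G\pr{\grave Gf\ap x,\;\grave Gg\ap y}\;.
\end{align*}
By \eqref{E1}--\eqref{E3} for $\W$, these say respectively that
$$\grave G(K^Gu)=[Gu],\qquad\grave G(g\circ f)=\grave Gg\circ\grave Gf,\qquad\grave G(f\otimes g)\circ[m^G]=[m^G]\circ(\grave Gf\otimes\grave Gg)\;.$$
This proves \eqref{eq:key} and, on taking $u=1$, all of \eqref{eq:functor}. By \eqref{eq:key}, $\grave G$ sends the constraints of $G_*\uV$ to $[Ga],[G\ell],[Gr],[Gs]$. So the four equations \eqref{eq:coherence} are the names of the four coherence axioms for $G$.
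\end{proof}

\begin{Rem}
Equation \eqref{eq:key} is \cite[8.4]{LW}, which is deduced there from the Fundamental Lemma. The transport of \eqref{E3} replaces the diagram chase in \cite[8.5]{LW}. It is here that the symmetry of $G$ enters the naturality of $[m^G]$, since the two sides of \eqref{E3} list their variables in different orders.
\end{Rem}

\section{Autoenrichment as a 2-functor}

\begin{Prop}\label{prop:comp}
For $G:\U\to\V$ and $H:\V\to\W$ in $\SMCCAT$, we have $\grave{(HG)}=\grave H\circ H_*\grave G$. Also $\grave 1=1$.
\end{Prop}
\begin{proof}
Both sides are $HG$ on objects. Transporting \eqref{eq:grave} along $H$ gives
$$(H_*\Ev)\bigl(x,(H_*\grave G)f\bigr)=(H_*G_*\Ev)(x,f)\;.$$
The left side is $\grave H((H_*\grave G)f)\ap x$, and by \ref{lem:transport}(2) the right side is $\grave{(HG)}f\ap x$. So the two 1-cells agree on homs. By \eqref{eq:key}, the binary structure constant of $\grave H\circ H_*\grave G$ is
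$$\grave H(H_*[m^G])\circ[m^H]=[Hm^G\cdot m^H]=[m^{HG}]\;,$$
and the same computation applies with $e$ in place of $m$. The equation $\grave1=1$ is immediate from \ref{def:grave}.
\end{proof}

\begin{Lem}\label{lem:twocell}
For $\alpha:G\Rightarrow H:\V\to\W$ in $\SMCCAT$, the constants $\grave\alpha_X:=[\alpha_X]$ form a 2-cell $\grave\alpha:\grave G\Rightarrow\grave H\circ\alpha_*\uV$ in $\eSMCCAT{\W}$.
\end{Lem}
\begin{proof}
For $\varphi=\Ev$, \ref{lem:transport}(3) reads $\alpha(\grave Gf\ap x)=\grave H(\alpha f)\ap\alpha x$. That is, $[\alpha]\circ\grave Gf=\grave H(\alpha f)\circ[\alpha]$, which is the first equation in \eqref{eq:twocell}. Since $\alpha_*\uV$ is strict and identity-on-objects, $\grave H\circ\alpha_*\uV$ has structure constants $[e^H]$ and $[m^H]$. The other two equations are therefore the names of the monoidality axioms for $\alpha$.
\end{proof}

\begin{Thm}\label{thm:main}
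The assignments
$$\V\mapsto(\V,\uV),\qquad G\mapsto(G,\grave G),\qquad\alpha\mapsto(\alpha,\grave\alpha)$$
define a 2-functor $\SMCCAT\to\TOTAL$.
\end{Thm}
\begin{proof}
They are well defined by \ref{prop:auto}, \ref{prop:grave} and \ref{lem:twocell}, and they preserve identity and composite 1-cells by \ref{prop:comp}. Identity 2-cells are clearly preserved. For the images of 2-cells, the three components listed in \eqref{eq:total} are
$$[\beta_X]\circ[\alpha_X]=[(\beta\cdot\alpha)_X],\qquad[\alpha_{FX}]=[(\alpha F)_X],\qquad\grave L(L_*[\alpha_X])=[(L\alpha)_X]\;,$$
the last by \eqref{eq:key}. Hence vertical composition and both whiskerings are preserved.
\end{proof}

\section{Induced enrichment over a fixed base}

\begin{Par}
In the \textit{lax slice} $\K\sslash V$ of a 2-category $\K$, an object is a pair $(M,G)$ with $G:M\to V$. A 1-cell $(S,\beta):(M,G)\to(N,H)$ consists of $S:M\to N$ and $\beta:G\Rightarrow HS$, and composition is $(R,\delta)(S,\beta)=(RS,\;\delta S\cdot\beta)$. A 2-cell $(S,\beta)\Rightarrow(T,\gamma)$ is a 2-cell $\alpha:S\Rightarrow T$ with $H\alpha\cdot\beta=\gamma$, and 2-cells compose as in $\K$.

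For a 1-cell $(S,\beta):(\M,G)\to(\N,H)$ of $\SMCCAT\sslash\V$, put
$$S^\beta:=\Bigl(G_*\uM\xrightarrow{\;\beta_*\uM\;}H_*S_*\uM\xrightarrow{\;H_*\grave S\;}H_*\uN\Bigr)\;.$$
\end{Par}

\begin{Lem}\label{lem:underlying}
$(S^\beta)_0\,K^G=K^HS$ as symmetric monoidal functors $\M\to(H_*\uN)_0$.
\end{Lem}
\begin{proof}
Both are $S$ on objects. By \ref{lem:transport}(2) and (3), $\beta$ sends $G_*[u]$ to $H_*S_*[u]$. Transporting $\grave S(S_*[u])=[Su]$ along $H$ shows that $H_*\grave S$ sends this to $H_*[Su]$. Since $K^G$, $K^H$ and $\beta_*\uM$ are strict, both functors have structure morphisms $H_*[e^S]$ and $H_*[m^S]$.
\end{proof}

The formulas in the next theorem are those of \cite[10.5]{LW}.

\begin{Thm}\label{thm:slice}
There is a 2-functor $\Enr_\V:\SMCCAT\sslash\V\to\eSMCCAT{\V}\sslash\uV$ given by
$$(\M,G)\mapsto(G_*\uM,\grave G),\qquad(S,\beta)\mapsto(S^\beta,\grave\beta),\qquad\alpha\mapsto\tilde\alpha:=H_*\grave\alpha\circ\beta_*\uM\;,$$
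where $\alpha:(S,\beta)\Rightarrow(T,\gamma):(\M,G)\to(\N,H)$. The components of $\tilde\alpha$ are $K^H\alpha_X$.
\end{Thm}
\begin{proof}
The components of $\tilde\alpha$ are $H_*[\alpha_X]=K^H\alpha_X$ by definition. The codomain of $\grave\beta$ is $\grave{(HS)}\circ\beta_*\uM=\grave H\circ S^\beta$, by \ref{prop:comp}. The codomain of $\tilde\alpha$ is $H_*\grave T\circ(H\alpha\cdot\beta)_*\uM=T^\gamma$, by \ref{thm:base}. Moreover $(\grave H\circ\tilde\alpha)\cdot\grave\beta$ has components $[H\alpha_X]\circ[\beta_X]=[\gamma_X]$, by \eqref{eq:key}. So the assignments are well defined, and they clearly preserve identities.

Given a further 1-cell $(R,\delta):(\N,H)\to(\sL,J)$, the naturality of $\delta_*$ and \ref{prop:comp} give
\begin{align*}
R^\delta\circ S^\beta&=J_*\grave R\circ\delta_*\uN\circ H_*\grave S\circ\beta_*\uM\\
&=J_*\grave R\circ J_*R_*\grave S\circ\delta_*S_*\uM\circ\beta_*\uM\;=\;(RS)^{\delta S\cdot\beta}\;.
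\end{align*}
The accompanying 2-cell $(\grave\delta\circ S^\beta)\cdot\grave\beta$ has components $[(\delta S\cdot\beta)_X]$. So composition of 1-cells is preserved.

Composites of 2-cells may be compared on components. Vertical composition is preserved because $K^H$ is a functor. Precomposition with a 1-cell is preserved because each $S^\beta$ agrees with $S$ on objects. Postcomposition is preserved because $R^\delta(K^H\alpha_X)=K^J(R\alpha_X)$, by \ref{lem:underlying}.
\end{proof}

\section{The enriched adjunction determined by a monoidal adjunction}

As in \cite[\S 11]{LW}, we lift the adjunction to the lax slice and apply $\Enr_\V$.

\begin{Thm}\label{thm:adj}
Let $F\dashv G:\M\to\V$ be an adjunction in $\SMCCAT$, with unit $\eta$ and counit $\varepsilon$, and put $\acute F:=G_*\grave F\circ\eta_*\uV$. Then there is an adjunction
$$\acute F\dashv\grave G:G_*\uM\longrightarrow\uV$$
in $\eSMCCAT{\V}$, whose unit and counit have components $[\eta_X]$ and $K^G\varepsilon_Y$. The functor $K^G:\M\to(G_*\uM)_0$ is an isomorphism in $\SMCCAT$, and it identifies the underlying adjunction with the given one.
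\end{Thm}
\begin{proof}
In $\SMCCAT\sslash\V$ we have 1-cells $(F,\eta):(\V,1)\to(\M,G)$ and $(G,1):(\M,G)\to(\V,1)$. Both $\eta:1\Rightarrow(GF,\eta)$ and $\varepsilon:(FG,\eta G)\Rightarrow1$ are 2-cells there, the second because $G\varepsilon\cdot\eta G=1$. They satisfy the triangle identities, so $(F,\eta)\dashv(G,1)$. Applying $\Enr_\V$ and then the projection to $\eSMCCAT{\V}$ gives an adjunction between $F^\eta=\acute F$ and $G^1=\grave G$, with the stated unit and counit.

The functor $K^1:\V\to\uV_0$ is the naming isomorphism. By \ref{lem:underlying},
$$\acute F_0K^1=K^GF,\qquad\grave G_0K^G=K^1G$$
as symmetric monoidal functors, and the unit and counit are $K^1\eta$ and $K^G\varepsilon$. It remains to show that $K^G$ is invertible. Since it is strict and identity-on-objects, and naming is bijective, it suffices that $c\mapsto G_*c$ be a bijection from constants of any type $Z\in\M$ to constants of type $GZ$ (compare \cite[2.1]{KeDoc}). Its inverse is $d\mapsto\varepsilon(F_*d)$, since \ref{lem:transport} gives
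$$\varepsilon(F_*G_*c)=c,\qquad G_*(\varepsilon(F_*d))=(G\varepsilon)(G_*F_*d)=(G\varepsilon)(\eta d)=d\;.$$
This completes the proof.
\end{proof}

\end{document}
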